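\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A_\nu}
\newcommand{\Pro}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathcal K}
\newcommand{\Hil}{\mathcal H}
\newcommand{\BH}{\mathcal B(\mathcal H)}
\newcommand{\W}{\mathcal W}
\newcommand{\sSet}{\mathrm{sSet}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[A model category for $KK$-theory]{A short construction of a model category for Kasparov's $KK$-theory}
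\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Joachim and Johnson that the $\nu$-sequentially complete l.m.c.-$C^*$-algebras form a cofibrantly generated model category, with all objects fibrant, whose homotopy sets extend the Kasparov groups. The proof works for every infinite ordinal $\nu$.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to obtain Kasparov's $KK$-groups from a Quillen model category by a short argument. The link between the two subjects is the following result of \cite{Cuntz}. Write $\K$ for the compact operators on $\ell^2$, write $qA$ for the kernel of the fold map $A*A\to A$ of the $C^*$-algebraic free product, and let square brackets denote homotopy classes.

\begin{thm}[Cuntz]\label{cuntz}
For a separable $C^*$-algebra $A$ and a $\sigma$-unital $C^*$-algebra $B$ there is a natural bijection
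\[KK(A,B)\cong[qA,B\otimes\K].\]
Addition corresponds to $\varphi\oplus\psi=s_1\varphi s_1^*+s_2\psi s_2^*$, where $s_1,s_2$ are isometries of $\ell^2$ with complementary orthogonal ranges.
\end{thm}

The $C^*$-algebras themselves form a category of fibrant objects, but this structure does not come from a model structure \cite{Uuye}. One possible enlargement is the pro-category used in \cite{BJM}. Joachim and Johnson \cite{JJ} work instead with the category $\A$ of $\nu$-sequentially complete l.m.c.-$C^*$-algebras. We prove their main theorem, including the statement on $\sigma$-unital algebras \cite[Theorems 1.2 and 9.5]{JJ}.

\begin{thm}[$\equiv$ Theorem \ref{final}]\label{main}
For every infinite ordinal $\nu$, the category $\A$ has a model structure with the following properties.
\begin{enumerate}
\item There is a natural isomorphism $\Ho(A,B)\cong KK(A,B)$ for separable $C^*$-algebras $A$ and $\sigma$-unital $C^*$-algebras $B$.
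\item A $*$-homomorphism $f$ of $\sigma$-unital $C^*$-algebras is a weak equivalence if and only if $KK(A,f)$ is bijective for all separable $A$. In particular, the weak equivalences between separable $C^*$-algebras are the $KK$-equivalences.
\item The model structure is cofibrantly generated.
\item All objects are fibrant.
\end{enumerate}
\end{thm}

The closest work since \cite{JJ} is that of Datta and Joachim \cite{DJ}. They point out errors in \cite{JJ} concerning the compact-open topology and the $\nu$-completion. Their repair uses simplicial mapping spaces and, for the small object argument, control of a transfinite iteration of sequential closures. (Our comparison rests on the account of the proof in \cite[\S\S1--2]{DJ}.) They assume $\nu\geq2^{2^{\aleph_0}}$. They also treat group actions and prove stability, neither of which is considered here.

We keep the plan of \cite{JJ}: the model structure is lifted along the functors represented by the algebras $W(qA)$, where $W$ is Phillips' left adjoint to tensoring with $\K$ \cite[Proposition 5.8]{Ph89}. From \cite{DJ} we take the use of simplicial sets. Three changes make the proof short.

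The main one concerns the small object argument, for which relative cell complexes must be topological embeddings. In \cite{JJ} this is shown by extending seminorms. That requires a theorem on amalgamated free products of $C^*$-algebras, separate arguments for coproducts and transfinite composites, and a study of cones, into which an Eilenberg swindle for $\BH$ is fed \cite[\S7 and Lemmas 8.1, 8.2, 8.7]{JJ}. We extend \emph{representations} instead. The same swindle says that $\BH\to0$ is an acyclic fibration, so representations extend along the generating cofibrations. This is a lifting property, and it passes to cell complexes with no further argument. Smallness then follows from the universal property of a colimit.

Second, the cofibrant replacement of a separable algebra is identified by the two-out-of-six property, applied to three explicit morphisms. Third, we never form a $\nu$-completion, and we take tensor products only of complete algebras. All universal objects come from one lemma, and no lower bound on $\nu$ arises.

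No result of \cite{JJ} or \cite{DJ} is used. Besides Theorem \ref{cuntz} and basic homotopy theory, we quote elementary properties of tensor products, Kan's transfer theorem, and two standard facts about $KK$. Each is stated where it is needed.

Sections \ref{cat} and \ref{map} provide limits, colimits and mapping spaces, and Section \ref{adj} treats the functor $W$. Smallness is proved in Section \ref{ext} and the lifting result in Section \ref{build}. Kasparov theory enters only in Section \ref{last}, where the proof is completed.

\section{Categorical Properties of $\nu$-Complete Algebras}\label{cat}

\begin{defn}
An \emph{l.m.c.-$C^*$-algebra} is a complex $*$-algebra $B$ with a Hausdorff topology defined by $C^*$-seminorms. Morphisms are continuous $*$-homomorphisms, not necessarily unital. Let $S(B)$ be the directed set of continuous $C^*$-seminorms on $B$. For $p\in S(B)$, let $B_p$ be the $C^*$-algebra obtained as the Hausdorff completion with respect to $p$.

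Fix an infinite ordinal $\nu$. We call $B$ \emph{$\nu$-(sequentially) complete} if every Cauchy net in $B$ indexed by $\nu$ converges. The $\nu$-complete algebras form the category $\A$. The complete algebras form a full subcategory $\Pro\subset\A$, which contains the $C^*$-algebras.
\end{defn}

This is the definition of \cite{JJ}. In \cite{DJ} convergence is required for all index ordinals $\leq\nu$. Everything below holds verbatim with either convention.

Both $\A$ and $\Pro$ are closed under topological products and closed $*$-subalgebras, so they have all small limits. The next lemma is Freyd's solution set argument \cite[V.6]{ML}; compare the universal algebras of \cite[\S4]{JJ}.

\begin{lemma}\label{univ}
Let $\mathcal C$ be $\A$ or $\Pro$, and let $T$ be a set. Suppose that certain functions $T\to B$, for $B\in\mathcal C$, are called admissible, and that the following hold.
\begin{enumerate}
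\item[(a)] An admissible function followed by a morphism is admissible.
\item[(b)] Given a set of admissible functions $x_i\colon T\to B_i$, let $U\subset\prod B_i$ be the closed $*$-subalgebra generated by the values of $(x_i)$. Then $(x_i)\colon T\to U$ is admissible.
\end{enumerate}
Then there is an admissible function $u\colon T\to U$ such that every admissible function $T\to B$ equals $fu$ for a unique morphism $f\colon U\to B$.
\end{lemma}

\begin{proof}
Call an admissible $x\colon T\to B$ generating if its values generate a dense $*$-subalgebra. Such a $B$ is Hausdorff and has a dense subset of cardinality at most $\kappa=|T|+\aleph_0$, so $|B|\leq2^{2^\kappa}$. Hence there is a set $\{x_i\}$ of representatives for the isomorphism classes of generating functions. Let $u=(x_i)\colon T\to U$ be as in (b). By (b) for a single factor, every admissible function factors through a generating one, and therefore through $u$. The factorization is unique because $u$ is generating.
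\end{proof}

\begin{cor}\label{colimits}
The category $\A$ has all small colimits.
\end{cor}

\begin{proof}
Let $T$ be the disjoint union of the algebras in a diagram. Call a function on $T$ admissible if its restrictions to these algebras are morphisms forming a cocone. Conditions (a) and (b) are clear.
\end{proof}

\section{On Simplicial Mapping Spaces}\label{map}

For a compact Hausdorff space $X$, give $C(X,B)$ the seminorms $g\mapsto\sup_xp(g(x))$, where $p\in S(B)$. A Cauchy net in $C(X,B)$ which converges pointwise converges uniformly, so $C(X,-)$ preserves $\A$ and $\Pro$. It also preserves products and inclusions of closed subalgebras, and $C(X,C(X',B))=C(X\times X',B)$. A homotopy is a morphism into $C(I,B)$, where $I=[0,1]$.

\begin{defn}
For $W,B\in\A$, let $\Map(W,B)$ be the simplicial set with
\[\Map(W,B)_n=\Hom\bigl(W,C(|\Delta^n|,B)\bigr).\]
Thus $\pi_0\Map(W,B)=[W,B]$.
\end{defn}

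\begin{lemma}\label{mapping}
Let $W,B\in\A$.
\begin{enumerate}
\item For finite simplicial sets $Y$ there is a natural isomorphism
\[\Map(W,B)^Y\cong\Map(W,C(|Y|,B)).\]
\item $\Map(W,B)$ is a Kan complex.
\item The functor $\Map(W,-)\colon\A\to\sSet$ has a left adjoint $L_W$.
\end{enumerate}
\end{lemma}

\begin{proof}
For finite $Y$ we have
\[\Hom(Y,\Map(W,B))\cong\Hom(W,C(|Y|,B)),\]
since this holds for simplices and both sides turn finite colimits into limits. Applying it to $\Delta^n\times Y$ gives (1). Applying it to horns gives (2), because $|\Lambda^n_k|$ is a retract of $|\Delta^n|$.

For arbitrary $Y$, a map $Y\to\Map(W,B)$ is a compatible family of morphisms $W\to C(|\Delta^n|,B)$ indexed by the simplices of $Y$. Regard it as a $B$-valued function on $T=\coprod_nY_n\times W\times|\Delta^n|$. These functions satisfy (a) and (b) of Lemma \ref{univ}, because $C(|\Delta^n|,-)$ is a functor preserving products and inclusions of closed subalgebras. The universal algebra is $L_W(Y)$.
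\end{proof}

Taking $Y=\Delta^1$ shows that $\Map(W,-)$ sends homotopic morphisms to homotopic maps, and that it sends
\begin{equation}\label{path}
B\longrightarrow C(I,B)\longrightarrow B\times B
\end{equation}
to a homotopy equivalence followed by a Kan fibration. Next, let $S^nB$ be the kernel of $C(|\Delta^n|,B)\to C(|\partial\Delta^n|,B)$. By (1), $\Map(W,S^nB)$ is the space of maps of pairs $(\Delta^n,\partial\Delta^n)\to(\Map(W,B),0)$. Hence
\begin{equation}\label{pin}
\pi_n(\Map(W,B),0)\cong[W,S^nB].
\end{equation}

\section{Tensoring with the compact operators and its adjoint}\label{adj}

All algebras in this section are complete. For $B\in\Pro$ we have $B=\lim_pB_p$, and for a nuclear $C^*$-algebra $D$ we put $B\otimes D=\lim_p(B_p\otimes D)$. Any directed family of $C^*$-seminorms defining the topology may be used in these limits. This tensor product is associative and functorial in both variables, and $B\otimes C(X)=C(X,B)$; see \cite[\S3]{Ph88}. Consequently $C(X,B)\otimes\K=C(X,B\otimes\K)$, and homotopies in the variable $D$ induce homotopies of tensor products. An element of $B\otimes\K$ is a matrix with entries in $B$, and it is the limit of its finite corners.

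\begin{prop}[Phillips]\label{phillips}
For $Q\in\Pro$ there are $W(Q)\in\Pro$ and a morphism $\eta\colon Q\to W(Q)\otimes\K$ such that $f\mapsto(f\otimes\id)\eta$ induces an isomorphism
\[\Map(W(Q),B)\cong\Map(Q,B\otimes\K)\qquad\text{for all }B\in\Pro.\]
\end{prop}

\begin{proof}
Apply Lemma \ref{univ} to $\Pro$ and $T=Q\times\N\times\N$. The admissible functions are $(a,j,k)\mapsto\varphi(a)_{jk}$, for morphisms $\varphi\colon Q\to B\otimes\K$. Condition (a) is clear, and (b) follows from two observations. First, $(\prod B_i)\otimes\K=\prod(B_i\otimes\K)$, since the product topology is defined by finite maxima of seminorms on the factors. Second, if $U\subset B$ is a closed $*$-subalgebra, the maps $U_p\to B_p$ are isometric. Thus $U\otimes\K$ is a closed subalgebra of $B\otimes\K$, and by approximation with corners it contains every element whose entries lie in $U$.

This gives the bijection on vertices. For $n$-simplices, replace $B$ by $C(|\Delta^n|,B)$.
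\end{proof}

So $W$ is left adjoint to $-\otimes\K$ on $\Pro$. Fix a rank one projection $e\in\K$, and define $\iota_B\colon B\to B\otimes\K$ by $\iota_B(b)=b\otimes e$. Let $\varepsilon_Q\colon W(Q)\to Q$ be the adjoint of $\iota_Q$; it is natural in $Q$. We will need a well-known fact about the maps $\Ad V\colon k\mapsto VkV^*$.

\begin{lemma}\label{isom}
Let $V,V'\colon\Hil\to\Hil'$ be isometries of separable infinite-dimensional Hilbert spaces. Then $\Ad V,\Ad V'\colon\K(\Hil)\to\K(\Hil')$ are homotopic.
\end{lemma}

\begin{proof}
A strongly continuous path of isometries gives a homotopy, as one checks on rank one operators. Take $\Hil'=L^2[0,1]$. Rescaling $[0,1]$ onto $[0,t]$ for $V$, and onto $[1-t,1]$ for $V'$, with $t$ running from $1$ to $\frac12$, we may assume that the two ranges are orthogonal. Now use $\cos\theta\,V+\sin\theta\,V'$ for $0\leq\theta\leq\pi/2$.
\end{proof}

\begin{prop}\label{replace}
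For all $P,Q\in\Pro$, the map $\Map(W(P),\varepsilon_Q)$ is a weak equivalence.
\end{prop}

\begin{proof}
Put $F=\Map(W(P),-)$ and $\varepsilon=\varepsilon_Q$. Define $\alpha,\beta\colon\K\to\K\otimes\K$ by $\alpha(k)=k\otimes e$ and $\beta(k)=e\otimes k$. By Lemma \ref{isom}, these are homotopic to each other and to an isomorphism. For $B\in\Pro$, Proposition \ref{phillips} identifies $F(\iota_B)$ with $\Map(P,\id_B\otimes\beta)$, so $F(\iota_B)$ is a weak equivalence. Now consider
\[W(Q)\xrightarrow{\ \varepsilon\ }Q\xrightarrow{\ \eta\ }W(Q)\otimes\K\xrightarrow{\ \varepsilon\otimes\id\ }Q\otimes\K.\]
The composite of the last two arrows is $\iota_Q$. The composite $\eta\varepsilon$ of the first two has adjoint
\[(\eta\otimes\id)(\varepsilon\otimes\id)\eta=(\eta\otimes\id)\iota_Q=(\id\otimes\alpha)\eta,\]
whereas $\iota_{W(Q)}$ has adjoint $(\id\otimes\beta)\eta$. Therefore $\eta\varepsilon$ is homotopic to $\iota_{W(Q)}$, by Proposition \ref{phillips}. So $F$ sends both composites to weak equivalences. In the homotopy category of simplicial sets, $F(\eta)$ then has a left and a right inverse. Hence $F(\eta)$ is invertible there, and so is $F(\varepsilon)$.
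\end{proof}

\section{The Representation Extension Property}\label{ext}

From now on $\Hil$ ranges over all infinite-dimensional Hilbert spaces, and $\BH$ carries its norm topology.

\begin{defn}
A morphism $f\colon B\to B'$ in $\A$ has the \emph{representation extension property} if every morphism $B\to\BH$ factors through $f$. Equivalently, $f$ has the left lifting property with respect to all the morphisms $\BH\to0$. We write $\mathcal E$ for the class of such $f$.
\end{defn}

Like any class defined by a left lifting property, $\mathcal E$ is closed under coproducts, pushouts and transfinite composition.

\begin{lemma}\label{embed}
Every $f\colon B\to B'$ in $\mathcal E$ is a topological embedding.
\end{lemma}

\begin{proof}
Let $p\in S(B)$. Representing $B_p$ faithfully gives $\pi\colon B\to\BH$ with $p=\|\pi(\cdot)\|$. Write $\pi=\pi'f$. Then $p$ is the pullback of $\|\pi'(\cdot)\|\in S(B')$. Since the seminorms $p$ define the Hausdorff topology of $B$, the claim follows.
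\end{proof}

\begin{lemma}\label{small}
Every $A\in\A$ is small relative to $\mathcal E$. More precisely, let $\lambda$ have cofinality greater than $|A|+|\nu|$, and let $(B_\alpha)_{\alpha<\lambda}$ be a $\lambda$-sequence of morphisms in $\mathcal E$ with colimit $B$. Then $\colim_\alpha\Hom(A,B_\alpha)\to\Hom(A,B)$ is bijective.
\end{lemma}

\begin{proof}
Each $B_\alpha\to B$ is a transfinite composite of morphisms in $\mathcal E$, hence an embedding. Regard the $B_\alpha$ as subalgebras of $B$, and give their union $U$ the subspace topology. Any subset of $U$ of cardinality at most $|A|+|\nu|$ lies in a single $B_\alpha$. In particular a Cauchy $\nu$-sequence in $U$ lies in some $B_\alpha$ and converges there. Thus $U\in\A$.

The inclusions $B_\alpha\to U$ now induce a morphism $B\to U$. Its composite with $U\subset B$ is the identity, by the universal property of $B$. So $U=B$. A morphism $A\to B$ therefore has its image in some $B_\alpha$, and is continuous as a map to that subspace. This proves surjectivity, and injectivity holds because the maps $B_\alpha\to B$ are injective.
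\end{proof}

\section{Building the Model Structure}\label{build}

We recall Kan's transfer theorem \cite[Theorem 11.3.2]{Hir}. Let $\mathcal M$ be a cofibrantly generated model category with generating cofibrations $\mathcal I$ and generating acyclic cofibrations $\mathcal J$. Let $\mathcal N$ have all small limits and colimits, and let $R\colon\mathcal N\to\mathcal M$ have a left adjoint $L$. Assume that
\begin{enumerate}
\item[(i)] the domains of $L\mathcal I$ are small relative to the relative $L\mathcal I$-cell complexes, and likewise for $L\mathcal J$;
\item[(ii)] $R$ sends relative $L\mathcal J$-cell complexes to weak equivalences.
\end{enumerate}
Then $\mathcal N$ has a model structure, cofibrantly generated by $L\mathcal I$ and $L\mathcal J$, in which $f$ is a weak equivalence or a fibration exactly when $Rf$ is one.

\begin{prop}\label{lift}
Let $\W$ be a set of objects of $\A$ such that $\Map(W,\BH)$ is contractible for all $W\in\W$ and all $\Hil$. Then $\A$ has a cofibrantly generated model structure in which $f$ is a weak equivalence or a fibration exactly when $\Map(W,f)$ is one for every $W\in\W$. All objects are fibrant, and $\Ho(W,B)\cong[W,B]$ naturally for $W\in\W$ and $B\in\A$.
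\end{prop}

\begin{proof}
Let $\mathcal M=\prod_\W\sSet$, generated by the boundary and horn inclusions in the individual factors. Let $R(B)=(\Map(W,B))_{W\in\W}$. By Corollary \ref{colimits} and Lemma \ref{mapping}, $R$ has the left adjoint $(Y_W)\mapsto\coprod L_W(Y_W)$, and every $R(B)$ is fibrant.

By hypothesis, $R$ sends $\BH\to0$ to an acyclic fibration. By adjunction, $L\mathcal I$ and $L\mathcal J$ lie in $\mathcal E$. Hence so do all relative cell complexes, and (i) follows from Lemma \ref{small}.

For (ii) we use Quillen's path object argument \cite[II.4]{Quillen}. A relative $L\mathcal J$-cell complex $j\colon B\to B'$ has the left lifting property with respect to every morphism which $R$ sends to a fibration. Lifting against $B\to0$ gives $r\colon B'\to B$ with $rj=\id$. Now lift against $C(I,B')\to B'\times B'$, using the constant homotopy at $j$ on $B$ and the morphism $(\id,jr)$ on $B'$. This gives a homotopy from $\id$ to $jr$. Thus $Rj$ is a homotopy equivalence, and the model structure exists.

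Each $W\in\W$ is cofibrant, since acyclic Kan fibrations are surjective on vertices. Each $B$ is fibrant and has the path object \eqref{path}. So $\Ho(W,B)$ is the set of morphisms $W\to B$ modulo homotopies $W\to C(I,B)$ \cite[\S1.2]{Hovey}.
\end{proof}

\section{The Main Theorem}\label{last}

Throughout this section $A$ denotes a separable $C^*$-algebra, and we put $W_A=W(qA)$. We use two standard facts.
\begin{enumerate}
\item[(K1)] The restriction $\pi_A\colon qA\to A$ of $\id*0\colon A*A\to A$ is a $KK$-equivalence of separable $C^*$-algebras (\cite{Cuntz}, \cite[19.1.2(i)]{Bla}).
\item[(K2)] $KK(A,S^nB)\cong KK(S^nA,B)$, naturally in the $\sigma$-unital $C^*$-algebra $B$. This is Bott periodicity \cite[\S19.2]{Bla}.
\end{enumerate}

\begin{lemma}\label{swindle}
$KK(A,\BH)=0$.
\end{lemma}

\begin{proof}
This is the usual Eilenberg swindle. Identify $\Hil\otimes\ell^2$ with $\Hil$ to get an endomorphism $\rho(x)=x\otimes1$ of $\BH$. The direct sum $\id\oplus\rho$ is unitarily equivalent to $\rho$. Hence $\id+\rho_*=\rho_*$ on the group $KK(A,\BH)$.
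\end{proof}

As in \cite[\S6]{JJ}, we use Cuntz's addition to change basepoints.

\begin{prop}\label{detect}
Let $f\colon B\to B'$ be a $*$-homomorphism of $\sigma$-unital $C^*$-algebras. Then $\Map(W_A,f)$ is a weak equivalence for all $A$ if and only if $KK(A,f)$ is bijective for all $A$.
\end{prop}

\begin{proof}
Put $X=\Map(W_A,B)\cong\Map(qA,B\otimes\K)$. By \eqref{pin}, Theorem \ref{cuntz} and (K2),
\[\pi_n(X,0)\cong[qA,S^nB\otimes\K]\cong KK(A,S^nB)\cong KK(S^nA,B),\]
naturally in $B$. The case $n=0$ proves the forward implication. Conversely, if $KK(A,f)$ is always bijective, then $f_*$ is bijective on $\pi_n(X,0)$ for all $n\geq0$. It remains to treat the other basepoints.

The homomorphism $\K\times\K\to\K$, $(k,l)\mapsto s_1ks_1^*+s_2ls_2^*$, induces a map $\oplus\colon X\times X\to X$ which is natural in $B$. By Lemma \ref{isom} it is homotopy associative with two-sided homotopy unit $0$. (The two bracketings are restrictions of maps $\Ad V$ to the diagonal $\K^3\subset\K(\ell^2\oplus\ell^2\oplus\ell^2)$.) By Theorem \ref{cuntz} it makes $\pi_0X$ a group. So for each vertex $x$, the translation $t_x=x\oplus(-)$ is a homotopy equivalence, and it takes $0$ into the component of $x$. The same holds for $B'$, and $f_*t_x=t_{f_*x}f_*$. Hence $f_*$ is bijective on $\pi_n(X,t_x(0))$ as well.
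\end{proof}

\begin{defn}\label{structure}
Let $\W$ consist of the algebras $W_A$, with one $A$ from each isomorphism class of separable $C^*$-algebras. Lemma \ref{swindle} and Proposition \ref{detect}, applied to $\BH\to0$, show that $\Map(W_A,\BH)$ is contractible. The \emph{$KK$-model structure} on $\A$ is the one which Proposition \ref{lift} associates with $\W$.
\end{defn}

\begin{thm}\label{final}
The $KK$-model structure has properties {\rm(1)--(4)} of Theorem \ref{main}.
\end{thm}

\begin{proof}
Properties (3) and (4) are part of Proposition \ref{lift}. The first sentence of (2) is Proposition \ref{detect}. The second follows from it by the Yoneda lemma in the category of separable $C^*$-algebras and Kasparov groups.

For (1), consider the morphisms
\[W_A\xrightarrow{\ \varepsilon_{qA}\ }qA\xrightarrow{\ \pi_A\ }A,\]
which are natural in $A$. The first is a weak equivalence by Proposition \ref{replace}, and the second by (K1) and (2). For $\sigma$-unital $B$, Propositions \ref{lift} and \ref{phillips} and Theorem \ref{cuntz} now give
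\[\Ho(A,B)\cong\Ho(W_A,B)\cong[W_A,B]\cong[qA,B\otimes\K]\cong KK(A,B),\]
naturally in $A$ and $B$.
\end{proof}

\begin{remark}
A morphism $f$ of complete algebras is a weak equivalence or a fibration exactly when all the maps $\Map(qA,f\otimes\id_\K)$ are. This is the simplicial form of \cite[Definition 9.4]{JJ}. Suppose that all objects of $\A$ are sequentially complete, as they are for $\nu=\omega$ or under the convention of \cite{DJ}. Then a variant has this description on all of $\A$. Define $B\otimes\K$ as the set of elements of $\overline B\otimes\K$ with entries in $B$, where $\overline B$ is the completion. Sequential completeness makes this a subalgebra, and it is $\nu$-complete. Section \ref{adj} then holds with $\A$ in place of $\Pro$, and the rest of the proof is unchanged. Theorem \ref{main} does not depend on this variant.
\end{remark}

\end{document}
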